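\documentclass[amsmath,amssymb]{revtex4}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}
\title{A massive charged scalar field in the Kerr-Newman background: a universal bound on the growth rate of unstable modes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Until now the growth rate of a massive charged scalar field around a Kerr-Newman black hole has been estimated numerically or by approximations valid in limited ranges of parameters. Here we shall prove that every growing mode with azimuthal number $m$ obeys
$M\,\im\omega<10^{-3}|m|\exp[-(2-\sqrt2)\pi(|m|-1)]$, where $M$ is the mass of the black hole.
The inequality holds for any mass $\mu$ and charge $q$ of the field, for all multipoles and overtones, and for any rotation and charge $Q$ of the black hole, including the exactly extremal state. Thus, \emph{the $e$-folding time always exceeds $1000M$}. This follows from a bound in closed form, which also decreases exponentially with $\mu M$ and $|qQ|$. The proof treats the frequency and the separation constant as complex numbers throughout and does not assume that $\im\omega$ is small.
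\end{abstract}
\maketitle

\section{Introduction}

A scalar field of mass $\mu$ and charge $q$ can extract energy from a black hole of mass $M$, charge $Q$ and rotation parameter $a$. If the amplified wave is trapped, it grows in time \cite{DDR}. Konoplya and Zhidenko \cite{KZ} studied the quasinormal spectrum of this system numerically, found no growing modes, and concluded that the field is stable under the quasinormal boundary conditions for all values of the parameters. This conclusion cannot hold literally. For $\im\omega>0$ the quasinormal boundary conditions coincide with those for bound states (see Sec.~II), and growing bound states are proved to exist already in the Kerr background \cite{SR}. What one can hope to establish for all values of the parameters is that the instability is \emph{uniformly slow}.

The earlier work on this question is of three kinds:
\begin{itemize}
\item \emph{Approximate formulas.} The growth rate was estimated for small $\mu M$ and $qQ$ \cite{Detweiler,FN} and for large $\mu M$ \cite{ZE,AD,Hod16}. For $\mu M\sim1$ the value $M\,\im\omega=1.7\times10^{-3}$ was reported in \cite{HodHod}, but the underlying approximation was disputed in \cite{Rosa}.
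\item \emph{Numerical surveys.} Dolan \cite{Dolan} computed the fastest bound states of the Kerr black hole and suggested, without proof, that they give an absolute upper limit on the growth rate. The survey \cite{Huang18} of the Kerr-Newman background found the maximum $M\,\im\omega=1.788\times10^{-7}$.
\item \emph{Regions of stability.} Growing modes were excluded for a neutral massless field \cite{Whiting,Civin}, for a charged massless field around near-extremal Reissner-Nordstr\"om black holes \cite{Gajic}, and for a sufficiently heavy field with fixed $m$ in the Kerr background \cite{Beyer}. Further conditions come from the shape of the effective potential at real frequencies \cite{Hod12,Hod13,Xu,Huang18}.
\end{itemize}
We are not aware of a proof that $M\,\im\omega$ is bounded by any constant independent of $m$, $\mu$ and $q$. Such a bound is not obvious, because the range of superradiant frequencies grows without limit with $m$ and $qQ$.

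Here we shall prove that any growing mode has $m\neq0$ and satisfies
\begin{equation}\label{main}
M\,\im\omega<10^{-3}\,|m|\,e^{-\varkappa(|m|-1)}\le10^{-3},\qquad \varkappa=(2-\sqrt2)\pi\approx1.84,
\end{equation}
for all $a^2+Q^2\le M^2$, all $\mu\ge0$ and all $q$. The dependence on the other parameters is given by a second inequality,
\begin{equation}\label{main2}
M\,\im\omega<\frac{\epsilon\Lambda}{58\sinh^2\!\big[\pi\Lambda(\sqrt{1+\epsilon^2}-\epsilon)\big]},\qquad
\epsilon=\frac{|a|}{r_+},\qquad
\Lambda^2=|m|+\max\Big\{\mu^2r_+^2,\;q^2Q^2,\;\frac{m^2}{1+\epsilon^2}\Big\},
\end{equation}
where $r_+$ is the radius of the event horizon.

We use three ideas from earlier work. Expressing the growth rate through the flux across a potential barrier goes back to Zouros and Eardley \cite{ZE}. Potential wells were excluded by counting roots of polynomials in \cite{Hod13,Xu}. Monotone currents which give opposite signs to the slope of the amplitude on the two sides of a barrier were used by Hintz \cite{Hintz} for real frequencies in the Kerr-de Sitter background. We shall construct a current of this kind for complex frequencies and replace the WKB estimate of the flux by exact inequalities.

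In Sec.~II we give the wave equations and boundary conditions. Sec.~III describes the analytic techniques. In Sec.~IV we show that every growing mode is trapped and superradiant, and in Sec.~V we bound its growth rate. Sec.~VI summarizes the results and their limitations.

\section{Kerr-Newman background}

In the Boyer-Lindquist coordinates we denote
$$\Sigma=r^2+a^2,\qquad x=r-M,\qquad b=\sqrt{M^2-a^2-Q^2},\qquad r_\pm=M\pm b,$$
$$\Delta=\Sigma-2Mr+Q^2=x^2-b^2 .$$
With the ansatz $\psi=e^{-i\omega t+im\phi}\Theta(\theta)R(r)$, the Klein-Gordon equation for the charged field separates into \cite{KZ}
\begin{equation}\label{angular}
\frac{1}{\sin\theta}\frac{d}{d\theta}\Big(\sin\theta\frac{d\Theta}{d\theta}\Big)+\Big[\lambda-\Big(\frac{m}{\sin\theta}-a\omega\sin\theta\Big)^2-\mu^2a^2\cos^2\theta\Big]\Theta=0,
\end{equation}
\begin{equation}\label{radial}
\Delta(\Delta R')'+\big[(\omega\Sigma-am-qQr)^2-\Delta(\mu^2r^2+\lambda)\big]R=0 .
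\end{equation}
A prime stands for $d/dr$. We also use the coordinate $s$, defined by $ds=dr/\Delta$, and denote $d/ds$ by a dot.

A quasinormal mode is a nontrivial solution with regular $\Theta$ which is ingoing at the horizon and outgoing at infinity. In terms of the tortoise coordinate, $dr_*=\Sigma\,ds$, and up to power-law factors, this means
$$R\propto e^{-i(\omega-\omega_c)r_*}\quad(r\to r_+),\qquad R\propto e^{i\Omega r_*}\quad(r\to\infty),$$
$$\omega_c=\frac{am+qQr_+}{r_+^2+a^2},\qquad \Omega^2=\omega^2-\mu^2 .$$
We consider only growing modes,
$$\omega=\sigma+i\gamma,\qquad\gamma>0 .$$
As in \cite{KZ}, $\re\Omega$ has the sign of $\sigma$. Since $\re\Omega\;\im\Omega=\sigma\gamma$, this gives $\im\Omega>0$, and we keep the same branch at $\sigma=0$. Therefore, $R$ and $\dot R$ \emph{decay exponentially in $|r_*|$ at both ends}. This is the only consequence of the radial boundary conditions that we shall use, and it holds also in the extremal case $b=0$.

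The equations are invariant under $(a,m)\to(-a,-m)$ and are complex conjugated under $(\omega,m,q)\to(-\bar\omega,-m,-q)$. Thus, we take
$$a\ge0,\qquad\sigma\ge0,$$
with $m$ and $qQ$ of either sign. For $r>r_+$ we shall repeatedly use
\begin{equation}\label{elem}
\sqrt\Delta\le x,\qquad \Delta<\Sigma,\qquad 4ax\le4Mx\le r^2\le\Sigma .
\end{equation}

\section{Analytic techniques}

From now on we fix a growing mode. We shall reduce its radial equation to one governed by a real polynomial, locate the roots of this polynomial, and construct a monotone current.

\subsection{Real potential and flux}

We normalize $\int|\Theta|^2\sin\theta\,d\theta=1$ and denote the average with this weight by $\langle\ldots\rangle$. Let
$$\tilde\mu^2=\mu^2+\gamma^2,\qquad j=m-a\sigma,\qquad \hat\jmath=m-a\sigma\langle\sin^2\theta\rangle\ge j,$$
so that $\re\Omega^2\equiv\re(\Omega^2)=\sigma^2-\tilde\mu^2$. Multiplying (\ref{angular}) by $\bar\Theta\sin\theta$ and integrating, we find $\lambda=\tilde\lambda-a^2\gamma^2-2ia\gamma\hat\jmath$, where
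$$\tilde\lambda=\int\Big|\frac{d\Theta}{d\theta}\Big|^2\sin\theta\,d\theta+\Big\langle\Big(\frac{m}{\sin\theta}-a\sigma\sin\theta\Big)^2+\tilde\mu^2a^2\cos^2\theta\Big\rangle .$$
The square under the average gives
\begin{equation}\label{lam}
\tilde\lambda\ge\hat\jmath^{\,2},\qquad \tilde\lambda\ge-4am\sigma,\qquad
\tilde\lambda\ge m^2\ \hbox{ if } m\le0,\qquad \tilde\lambda\ge j^2\ \hbox{ if } |m|\ge a\sigma .
\end{equation}
The first of these follows from the Cauchy-Schwarz inequality, and the others hold pointwise in $\theta$. Since the lowest eigenvalue of the spherical Laplacian at given $m$ is $|m|(|m|+1)$, we also have
\begin{equation}\label{lam2}
\tilde\lambda\ge j^2+|m|\qquad\hbox{if }\ \tilde\mu\ge\sigma .
\end{equation}

Equation (\ref{radial}) now takes the exact form
\begin{equation}\label{wave}
\ddot R+(P-U+2i\gamma I)R=0,
\end{equation}
with the real functions
$$K=\sigma r^2-qQr-aj,\qquad u=\tilde\mu^2r^2+\tilde\lambda,$$
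$$P=K^2-\Delta u,\qquad U=\gamma^2\Sigma(\Sigma-\Delta),\qquad I=\Sigma K+a\hat\jmath\Delta .$$
Outside the horizon $u>0$, $u'>0$ and $0<U<\gamma^2\Sigma^2$. For $y=|R|^2$ and $X+iF=\bar R\dot R$ we obtain
\begin{equation}\label{yXF}
\dot y=2X,\qquad \dot X=|\dot R|^2+(U-P)y,\qquad \dot F=-2\gamma Iy .
\end{equation}
The flux $F$ vanishes at both ends, so $I$ has a zero $r_I>r_+$.

It is convenient to write
$$K=\sigma\Delta+L,\qquad L=Er-am-\sigma Q^2,\qquad E=2M\sigma-qQ,$$
and $K_\pm=K(r_\pm)=L(r_\pm)$. Then
$$I=(\Sigma-\Delta)L+\Delta\big[\sigma(r^2+a^2\langle\cos^2\theta\rangle-Q^2)+Er\big].$$
If $E>0$ and $K_+\ge0$, this is positive for all $r>r_+$, which is impossible. Hence
\begin{equation}\label{Epos}
E>0\quad\Longrightarrow\quad K_-\le K_+<0 .
\end{equation}
In the opposite case, (\ref{lam}) gives
\begin{equation}\label{Eneg}
E\le0\quad\Longrightarrow\quad 4\sigma L(r)\le-4am\sigma\le\tilde\lambda\qquad(r\ge0).
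\end{equation}

\subsection{Turning points}

At a point $r>r_+$ where $P\ge0$ we have $K\ne0$, and we define
$$\tau=\frac{\sqrt{\Delta u}}{|K|}\le1,\qquad Y=\frac{a\hat\jmath\Delta}{K},\qquad N=\frac IK=\Sigma+Y .$$
From $|\hat\jmath|\le\sqrt u$ and (\ref{elem}),
\begin{equation}\label{Ybound}
|Y|\le a\tau\sqrt\Delta\le ax\le\Sigma/4,\qquad N\ge3\Sigma/4 .
\end{equation}
Thus $I\neq0$ at such points, and therefore $P(r_I)<0$. Let $(r_1,r_2)$, with $r_+\le r_1<r_2\le\infty$, be the maximal interval outside the horizon which contains $r_I$ and on which $P<0$. We call it the \emph{barrier}. The intervals $(r_+,r_1)$ and $(r_2,\infty)$, which may be empty, are the \emph{inner} and \emph{outer} regions. Since $P(r_+)\ge0$, we always have $P(r_1)=0$.

\textbf{Shape of the inner region.} We claim that
\begin{equation}\label{KK}
K'/K\le1/\sqrt\Delta\qquad\hbox{if }\ r_+<r<r_I,\quad P(r)\ge0 .
\end{equation}
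Suppose first that $K(r)>0$. The function $f=a\Delta/\Sigma$ obeys $f\le\sqrt\Delta$ and $f'\le2ax/\Sigma<1$. We have $K(r)\ge|\hat\jmath|f(r)$ and $K(r_I)\le|\hat\jmath|f(r_I)$. Convexity of $K$ then gives $K'(r)\le|\hat\jmath|\le\sqrt u\le K/\sqrt\Delta$.

If $K(r)<0$, only the case $K'(r)<0$ needs a proof. Then $K$ has a zero $r_K<r$, and
$$|K|=(r-r_K)(qQ-\sigma r_K-\sigma r),\qquad K'/K\le1/(r-r_K).$$
For $r_K\le M$ we have $r-r_K\ge x\ge\sqrt\Delta$. For $r_K>M$ the second factor in $|K|$ equals $(a^2\sigma-am)/r_K-\sigma r\le-am/r_K$. Hence $m<0$, and this factor is at most $|m|\le\sqrt u$. So again $r-r_K\ge|K|/\sqrt u\ge\sqrt\Delta$, which proves (\ref{KK}).

At the points in (\ref{KK}) we therefore have
\begin{equation}\label{nu}
\nu\equiv\frac x\Delta-\frac{K'}K\ge0,\qquad\frac{\tau'}\tau=\nu+\frac{u'}{2u}>\nu .
\end{equation}
Moving from $r_1$ toward the horizon, $\tau$ decreases and stays below $1$. Thus $P>0$ and (\ref{KK}), (\ref{nu}) hold in the whole inner region.

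\textbf{A root behind the horizon.} The polynomial $P$ is nonpositive somewhere in $[0,r_-]$. Indeed:
\begin{itemize}
\item If $|m|\ge a\sigma$, then $P(0)=a^2j^2-(a^2+Q^2)\tilde\lambda\le0$ by (\ref{lam}).
\item If $|m|<a\sigma$ and $K_-\le0$, then $K(0)>0$. So $K$ has a zero in $(0,r_-]$, where $P\le0$.
\item If $|m|<a\sigma$ and $K_->0$, then $E\le0$ by (\ref{Epos}), and $L-\sigma\Delta$ changes sign in $(0,r_-)$. At its zero $P=\Delta(4\sigma L-u)\le0$ by (\ref{Eneg}).
\end{itemize}
As $P(r_-)\ge0$, there is a root $r_3\in[0,r_-]$. It can coincide with $r_1$ only if $b=0$ and $K_+=0$, in which case the root is at least double. Hence, for $r_2<\infty$,
\begin{equation}\label{factor}
P=(r-r_1)(r-r_2)(r-r_3)\,l(r),
\end{equation}
where $l$ is a linear function with slope $\re\Omega^2$, positive in the barrier. For $\re\Omega^2\ne0$ we denote its zero by $r_4$. The coefficient of $r^3$ in $P$ is $2(M\tilde\mu^2-\sigma qQ)$, so that
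\begin{equation}\label{sum}
r_1+r_2+r_3+r_4=2M+\frac{2\sigma(qQ-M\sigma)}{\re\Omega^2}.
\end{equation}
If $\re\Omega^2<0$, then $r_4\ge r_2$ and the sum exceeds $2M$. Consequently,
\begin{equation}\label{well}
r_2<\infty,\quad\re\Omega^2<0\quad\Longrightarrow\quad\sigma>0,\quad qQ<M\sigma .
\end{equation}

\textbf{Shape of the outer region.} Let $r_2<\infty$ and $\re\Omega^2\ge0$, so that $\sigma>0$. By (\ref{factor}), $P>0$ in the outer region, and hence $K>0$ there. Moreover,
\begin{equation}\label{taudown}
qQ\ge M\sigma\quad\Longrightarrow\quad\tau'\le0\qquad(r>r_2).
\end{equation}
Otherwise $\tau$ would fall below some level $\tau_0<1$ and then rise above it. The polynomial $K^2-\Delta u/\tau_0^2$ would have three roots in $[r_+,\infty)$, a fourth one in $[0,r_-]$, and negative values beyond the largest root. The argument leading to (\ref{well}), with $\tilde\mu$ replaced by $\tilde\mu/\tau_0$, would then give $qQ<M\sigma$.

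\subsection{Monotone current}

In this subsection the upper sign refers to the inner region, and the lower sign to the outer region in the case $\re\Omega^2\ge0$. We introduce
$$g=\begin{cases}1,&E>0,\\ 1/(r-r_-),&E\le0,\end{cases}\qquad
h_0=\frac1{g\sqrt P},\qquad G=\frac{|I|}{\sqrt P}=\frac N{\sqrt{1-\tau^2}},$$
$$h=h_0\exp\Big(\pm2\gamma\int G\,ds\Big),\qquad \alpha=\frac{\dot g}g,\qquad\beta=\frac{\dot h}h,\qquad k=\mp\,\mathrm{sgn}(I)\sqrt P .$$
For both choices of $g$ one has $g'\le0$ and $\ddot g\le0$. The definitions imply $\dot k+2\gamma I=-k(\alpha+\beta)$. Therefore, for $\chi=\dot R-ikR$, Eq.~(\ref{wave}) becomes
$$\dot\chi=[U+ik(\alpha+\beta)]R-ik\chi .$$
It follows that
$$\dot X=|\chi|^2+Uy+2k\,\im(\bar R\chi),\qquad \frac{d|\chi|^2}{ds}=2UX+2k(\alpha+\beta)\,\im(\bar R\chi).$$
We define the current
\begin{equation}\label{J}
J=\frac{(\alpha+\beta)X-\alpha\beta y-|\chi|^2}{\beta-\alpha}=X-\alpha y-\frac{|\chi-\alpha R|^2}{\beta-\alpha}.
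\end{equation}
The terms with $\im(\bar R\chi)$ cancel in its derivative. Substituting $\dot\alpha=\ddot g/g-\alpha^2$ and $\dot\beta=\ddot h/h-\beta^2$, we find
\begin{equation}\label{Jdot}
(\beta-\alpha)^2\dot J=\Big(\frac{\ddot h}h-U\Big)|\chi-\alpha R|^2+\Big(U-\frac{\ddot g}g\Big)|\chi-\beta R|^2 .
\end{equation}

In Sec.~IV we shall verify the three conditions
\begin{equation}\label{cond}
\pm(h_0/g)'\ge0,\qquad \ddot h_0\ge0,\qquad \pm(h_0^2G)'\ge0 .
\end{equation}
The first gives $\pm(\beta-\alpha)\ge2\gamma G\ge3\gamma\Sigma/2$. The other two give
$$\frac{\ddot h}h=\frac{\ddot h_0}{h_0}\pm\frac{2\gamma\Delta(h_0^2G)'}{h_0^2}+4\gamma^2G^2\ge\gamma^2\Sigma^2>U .$$
Thus $J$ is nondecreasing. It tends to zero at the horizon and at infinity, because of the exponential decay of the mode. Hence $J\ge0$ in the inner region and $J\le0$ in the outer one. By the second expression in (\ref{J}),
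\begin{equation}\label{signs}
X-\alpha y\ge0\quad(r_+<r\le r_1),\qquad X-\alpha y\le0\quad(r\ge r_2,\ \re\Omega^2\ge0).
\end{equation}

\section{Location of the growing modes}

\subsection{Inner region}

We first show that $h_0$ is nondecreasing and convex in $s$. Since $g'\le0$, this gives the first two conditions (\ref{cond}).

\textbf{The case $E>0$.} Here $K<0$ by (\ref{Epos}), and $K'=2\sigma x+E>0$, so $P$ decreases. The derivative
$$\dot h_0=\frac\Delta P\left(\frac{K'}{\sqrt{1-\tau^2}}+\frac{(\Delta u)'}{2\sqrt P}\right)$$
is then positive and increasing.

\textbf{The case $E\le0$.} We write $P=(\sigma\Delta+\tilde L)^2-\Delta\tilde u$, where $\tilde L$ is linear and $\tilde L(r_\pm)=-|K_\pm|$:
$$\begin{array}{lll}
K_-\le0:&\quad\tilde L=L,&\quad\tilde u=u;\\[1mm]
K_->0,\ K_+\ge0:&\quad\tilde L=-L,&\quad\tilde u=u-4\sigma L;\\[1mm]
K_->0>K_+:&\quad\tilde L=L+\dfrac{K_-}b(r-r_+),&\quad\tilde u=u+\dfrac{2\sigma K_-}b(r-r_+)-\dfrac{K_-|K_+|}{b^2}.
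\end{array}$$
In each case $\tilde u$ is increasing and convex in $r$ for $r\ge r_+$. It is also positive there. In the second line this follows from (\ref{Eneg}). In the third line, since $r_+r_-\ge a^2$,
$$-am\ge L(0)=\frac{r_+K_-+r_-|K_+|}{2b}\ge\frac{a\sqrt{K_-|K_+|}}b .$$
Here $L(0)>0$, so $a>0$ and $m<0$, and we obtain $K_-|K_+|/b^2\le m^2\le\tilde\lambda$.

Now
$$h_0=\frac1{|\Xi|}\Big(1-\frac{\tilde u\zeta}{\Xi^2}\Big)^{-1/2},\qquad \zeta=\frac{r-r_+}{r-r_-},\qquad
\Xi=-\frac{\sigma\Delta+\tilde L}{r-r_-}=\frac{|K_-|}{r-r_-}-\sigma(r-r_+)-\tilde L' .$$
Since $\Xi^2>\tilde u\zeta>0$ in the inner region, $\Xi$ has a constant sign. For $K_+\neq0$ it is positive near the horizon. For $K_+=0$ the inner region can be nonempty only if $b=0$; then $\zeta=1$ and $\Xi(r_+)=-E\ge0$, so again $\Xi>0$.

As functions of $s$, both $r$ and $\zeta\propto e^{2bs}$ are convex and nondecreasing, while $1/(r-r_-)$ and hence $\Xi$ are concave and nonincreasing. So $1/\Xi$, $\tilde u$ and $\zeta$ are positive, nondecreasing and convex in $s$. These properties are preserved by products and by the map $v\mapsto(1-v)^{-1/2}$, and therefore hold for $h_0$.

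\textbf{The third condition.} We have
\begin{equation}\label{Nprime}
\frac{G'}G=\frac{N'}N+\frac{\tau\tau'}{1-\tau^2},\qquad N'=2r+Y\Big(\frac{2x}\Delta-\frac{K'}K\Big).
\end{equation}
By (\ref{KK}) and (\ref{nu}), the last bracket lies between $0$ and $2\nu+1/\sqrt\Delta$. With (\ref{Ybound}) this yields
$$\frac{G'}G\ge\frac{2r-a}N+\nu\Big(\tau^2-\frac{2a\tau\sqrt\Delta}N\Big)\ge\frac{2r-a}N-\frac{a^2x}{N^2}+\frac{a^2\Delta}{N^2}\frac{K'}K\ge\min\Big(0,\frac{K'}K\Big).$$
In the second step we minimized over $\tau$, and in the third we used $a\sqrt\Delta\le ax\le N$. On the other hand, $h_0=1/(g|K|\sqrt{1-\tau^2})$ is nondecreasing, $g'\le0$ and $\tau'>0$. Hence $h_0'/h_0\ge\max(0,-K'/K)$, and $(h_0^2G)'\ge0$.

\subsection{Outer region}

Here $r_2<\infty$ and $\re\Omega^2\ge0$. For $r>r_2$ we put
$$p_\pm=\frac1{r-r_\pm},\qquad p_i=\frac1{r-r_i}\quad(i=1,2,3),\qquad p_4=\frac{l'}l\ge0,\qquad p_g=-\frac{g'}g\le p_-,$$
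$$A_1=\frac{p_1+p_2}2\ge p_+,\qquad A_2=\frac{p_3+p_4}2,\qquad \eta=-\frac{h_0'}{h_0}=A_1+A_2-p_g .$$

\textbf{The first condition.} It follows from $\eta\ge p_+$, which is obvious for $E>0$. If $E\le0$, then $\re\Omega^2>0$, since otherwise $P$ would be a cubic with the negative leading coefficient $2\sigma(M\sigma-qQ)$. The sum (\ref{sum}) is then at least $4M$. Let $d=(r_1+r_2)/2-M\ge b$, so that $(r_3+r_4)/2\ge M-d$. Convexity of $1/(r-r_i)$ in $r_i$ gives
$$A_1+A_2\ge\frac1{x-d}+\frac1{x+d}\ge\frac{2x}\Delta=p_++p_-,$$
that is, $\eta\ge p_+$.

\textbf{The second condition.} Direct differentiation gives
$$\frac{\ddot h_0}{\Delta^2h_0}=\eta^2+\frac12\sum_{i=1}^4p_i^2-p_g^2-(p_++p_-)\eta\ \ge\ \eta^2+A_1^2+A_2^2-p_g^2-2p_+\eta .$$
If $A_2\ge p_g$, we use $p_+\le A_1$ and bound this from below by $(\eta-A_1)^2$. If $A_2<p_g$, we use $p_+\le\eta$ and bound it by
$$A_1^2+A_2^2-p_g^2-\eta^2=2(A_1-p_g)(p_g-A_2)\ge0 .$$

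\textbf{The third condition.} Equation (\ref{Nprime}) shows that
\begin{equation}\label{Ypos}
Y\ge0,\quad K'/K\ge x/\Delta\quad\Longrightarrow\quad N'\le2r+p_+Y\le2p_+N .
\end{equation}

Let $qQ\ge M\sigma$. Then $\tau'\le0$ by (\ref{taudown}), which implies $G'/G\le N'/N$ and
$$\frac x\Delta\le\frac{K'}K\le\frac{P'}{2P}\le\eta+p_- .$$
It suffices to prove $N'\le2\eta N$. For $Y\ge0$ this follows from (\ref{Ypos}). For $Y<0$ we use $N\ge\Sigma-ax\ge rx\ge r/p_+$ and $|Y|\le N$:
$$N'\le2r+|Y|(\eta-p_+)\le(p_++\eta)N\le2\eta N .$$

Now let $qQ<M\sigma$. Then $E>0$, $g=1$ and $K_+<0$, so that
\begin{equation}\label{KH}
aj>\sigma r_+^2-qQr_+>0,\qquad K=(r-r_0)H,\qquad H=\sigma r+\frac{aj}{r_0},\qquad r_0>r_+ .
\end{equation}
In the outer region $K>0$, so $r_0\le r_2$, $Y>0$ and $p_+\le K'/K\le p_2+1/r$. By (\ref{Ypos}) and $r_3\ge0$,
$$\frac{I'}I=\frac{K'}K+\frac{N'}N\le p_2+p_3+2p_+\le\frac32\sum_{i=1}^4p_i=\frac{3P'}{2P}.$$
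Thus $h_0^2G=I/P^{3/2}$ is nonincreasing. This completes the proof of (\ref{cond}) and (\ref{signs}).

\subsection{Necessary conditions for instability}

Inside the barrier, (\ref{yXF}) gives
$$\frac d{ds}(X-\alpha y)=|\dot R-\alpha R|^2+\Big(U-P-\frac{\ddot g}g\Big)y>0 .$$
The quantity $X-\alpha y$ starts from a nonnegative value, by (\ref{signs}) or, if $r_1=r_+$, by the boundary condition. It can therefore neither tend to zero at $r_2=\infty$ nor be nonpositive at a finite $r_2$. Comparing with (\ref{signs}), we conclude that $r_2<\infty$ and $\re\Omega^2<0$.

Now (\ref{well}) applies, and with it $E>0$, $K_+<0$ and (\ref{KH}). Thus, \emph{every growing mode satisfies}
\begin{equation}\label{location}
\re(\omega^2)<\mu^2,\qquad qQ<M\sigma,\qquad0<\sigma<\omega_c,\qquad 0<a\sigma<m .
\end{equation}
In particular,
$$-\frac{am}{r_+}<qQ<\frac{amM}{Mr_+-Q^2}.$$
This is the range of charges obtained in \cite{Huang18} from the effective potential at real frequency.

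Since $g=1$, we have also shown that $X\ge0$ up to $r_2$, so the amplitude $|R|$ does not decrease between the horizon and $r_2$. Finally, the zero $r_0$ of $K$ lies in the barrier. Indeed, $I>0$ for $r\ge r_0$, so $r_I<r_0$, and $P$ decreases on $(r_I,r_0)$.

\section{Upper bound on the growth rate}

We shall estimate the ratio $y/F$ at $r_2$ from the two sides. The barrier makes it exponentially large, while the flux equation bounds it from above by a multiple of $1/\gamma$. Values at $r_2$ carry the index $2$.

\subsection{Comparison barrier}

We call a pair $\Lambda>0$, $0<\epsilon\le1$ \emph{admissible} if
$$u\ge\Lambda^2,\qquad H^2\le(1+\epsilon^2)u\qquad(r\ge r_+).$$
By (\ref{lam2}) and (\ref{location}),
\begin{equation}\label{ulow}
u\ge\tilde\mu^2r^2+j^2+m\ge\sigma^2r^2+j^2+m .
\end{equation}
The Cauchy-Schwarz inequality gives
$$H^2\le\Big(1+\frac{a^2}{r_+^2}\frac{j^2}{j^2+m}\Big)u,\qquad m^2=(a\sigma+j)^2\le\Big(1+\frac{a^2}{r_+^2}\Big)(\sigma^2r_+^2+j^2).$$
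We also have $0<j<m$ and, by (\ref{KH}) and (\ref{location}), $-j<qQ<\sigma r_+$. Therefore, a pair is admissible whenever
\begin{equation}\label{adm}
\frac{a^2}{r_+^2}\frac m{m+1}\le\epsilon^2\le1,\qquad
\Lambda^2\le m+\max\Big\{\mu^2r_+^2,\;q^2Q^2,\;\frac{m^2r_+^2}{r_+^2+a^2}\Big\}.
\end{equation}

For an admissible pair we define
$$V=\Lambda^2\big[\Delta-(1+\epsilon^2)(r-r_0)^2\big]=\epsilon^2\Lambda^2(r-r_a)(r_b-r),\qquad r_+<r_a<r_0<r_b .$$
On $(r_a,r_b)$ we have $-P\ge V>0$, so this interval lies in the barrier.

The variable $z=(r-r_0)/\sqrt\Delta$ increases from $-\infty$ to $1$. It equals $-n$ at $r_a$ and $n$ at $r_b$, where $n=(1+\epsilon^2)^{-1/2}$. With $x_0=r_0-M$, one finds
\begin{equation}\label{z}
D\equiv\dot z=\sqrt\Delta-xz=\sqrt{x_0^2-b^2(1-z^2)}\le x_0,\qquad\sqrt\Delta=\frac{D+x_0z}{1-z^2}.
\end{equation}
Because $D$ is even in $z$, the tunneling integral does not depend on $b$ or $r_0$:
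\begin{equation}\label{S}
S=\int_{r_a}^{r_b}\sqrt V\,\frac{dr}\Delta=\Lambda\int_{-n}^n\sqrt{1-\frac{z^2}{n^2}}\Big(1+\frac{x_0z}D\Big)\frac{dz}{1-z^2}=\pi\Lambda\big(\sqrt{1+\epsilon^2}-\epsilon\big).
\end{equation}
Equation (\ref{z}) also gives $r_b-r_a=2nD(n)/(1-n^2)$ and $\sqrt{\Delta_2}\ge\sqrt{\Delta(r_b)}\ge D(n)/(1-n)$. Hence
\begin{equation}\label{Vmax}
\max\sqrt V=\frac{\epsilon\Lambda(r_b-r_a)}2\le\frac{\epsilon\Lambda\sqrt{\Delta_2}}{1+\sqrt{1+\epsilon^2}} .
\end{equation}

\subsection{Growth of the amplitude in the barrier}

Since $I>0$ for $r\ge r_0$, Eq.~(\ref{yXF}) gives
\begin{equation}\label{F2}
F_2=2\gamma\int_{r_2}^\infty\frac{Iy}\Delta\,dr>0 .
\end{equation}
Moreover, $F\ge F_2$ on $[r_a,r_2]$. Indeed, $I\ge\Sigma K$, so
$$F(r)-F_2\ge2\gamma\int_{z(r)}^{z_2}\Sigma H\sqrt\Delta\,y\;\frac{z\,dz}D .$$
Here $z(r)\ge-n$ and $z_2\ge n$, the factor $z/D$ is odd, and $\Sigma H\sqrt\Delta\,y$ is nonnegative and nondecreasing. The contribution of each negative $z$ is thus compensated by that of $-z$.

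On $[r_a,r_b]$ the second equation (\ref{yXF}) now yields
$$\dot X\ge|\dot R|^2+V|R|^2\ge2\sqrt V\,|\bar R\dot R|\ge2\sqrt V\sqrt{X^2+F_2^2}.$$
Let $\Phi=\int_{r_a}^r\sqrt V\,dr/\Delta$. Since $X(r_a)\ge0$, integration gives $X\ge F_2\sinh2\Phi$. We integrate $\dot y=2X$, using $ds=d\Phi/\sqrt V$ and (\ref{Vmax}), and obtain
\begin{equation}\label{lower}
\frac{y_2}{F_2}>\frac2{\max\sqrt V}\int_0^S\sinh2\Phi\,d\Phi\ge\frac{2(1+\sqrt{1+\epsilon^2})\sinh^2S}{\epsilon\Lambda\sqrt{\Delta_2}} .
\end{equation}

\subsection{Amplitude in the potential well}

We next show that the amplitude cannot fall off too quickly beyond $r_2$. For $r\ge r_2$ let
$$w=\frac{r-r_2}{\sqrt{\Delta_2}},\qquad T=z_2H_2=\sqrt{u_2}.$$
Since $z<1$ and $u\ge u_2+\sigma^2(r^2-r_2^2)$,
$$\frac P\Delta=z^2H^2-u\le(z^2-z_2^2)H_2^2+2\sigma(H_2-\sigma r_2)(r-r_2)\le H_2^2\Big(z^2-z_2^2+\frac w2\Big).$$
In the last step we used $\sigma(H_2-\sigma r_2)\le H_2^2/(4r_2)$ and $r_2\ge\sqrt{\Delta_2}$. By (\ref{z}), $z'\le(1-z)/\sqrt{\Delta_2}$. As $z_2\ge n>1/2$, it follows that $z^2-z_2^2\le2z_2(1-z_2)w$. With $1/z_2\le\sqrt{1+\epsilon^2}\le1+\epsilon^2/2$ we arrive at
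\begin{equation}\label{c}
\frac P\Delta\le T^2\Big(\frac2{z_2}-2+\frac1{2z_2^2}\Big)w\le c^2w,\qquad c=T\sqrt{\frac{1+3\epsilon^2}2}.
\end{equation}

By (\ref{yXF}) and (\ref{c}), the amplitude $\rho=|R|$ obeys $(\Delta\rho')'\ge-c^2w\rho$ while it is positive, and $\rho'(r_2)\ge0$. Let $v$ be the solution of
$$(\Delta v')'=-c^2wv,\qquad v(r_2)=1,\qquad v'(r_2)=0 .$$
The Wronskian $\Delta(\rho'v-\rho v')$ is nonnegative at $r_2$ and nondecreasing while $\rho,v>0$. Hence $\rho\ge\rho_2v$ up to the first zero of $v$. On this interval $v\le1$, and $\sqrt\Delta\ge\sqrt{\Delta_2}(1+w)$, so that
$$-\frac{dv}{dw}\le\frac{c^2w^2}{2(1+w)^2}\le\frac{c^2w}8 .$$
Thus $y\ge y_2(1-c^2w^2/16)^2$ for $0\le w\le4/c$, and
$$\int_{r_2}^\infty y\,dr\ge\frac{32\,y_2\sqrt{\Delta_2}}{15\,c}.$$
For $r\ge r_2$, (\ref{elem}) gives $I/\Delta\ge\Sigma zH/\sqrt\Delta\ge T\max(4M,r_2)$. Equation (\ref{F2}) then implies
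\begin{equation}\label{upper}
\frac{F_2}{y_2}\ge\frac{64}{15}\sqrt{\frac2{1+3\epsilon^2}}\;\gamma\sqrt{\Delta_2}\,\max(4M,r_2).
\end{equation}

\subsection{Explicit bounds}

At $r_2$ we have $u\le H^2$. By (\ref{ulow}) this requires $m\le2\sigma r_2aj/r_0$, whence $r_2\ge r_+/(2a\sigma)$. Multiplying (\ref{lower}) by (\ref{upper}), we obtain the general result: \emph{for every growing mode and every pair satisfying (\ref{adm})},
\begin{equation}\label{master}
\im\omega<B\,\min\Big(\frac1M,\;\frac{8a}{r_+}\re\omega\Big),\qquad
B=\frac{15\sqrt{1+3\epsilon^2}}{512\sqrt2\,(1+\sqrt{1+\epsilon^2})}\;\frac{\epsilon\Lambda}{\sinh^2S},
\end{equation}
with $S$ given by (\ref{S}). The first fraction in $B$ increases with $\epsilon$ and is smaller than $1/58$ at $\epsilon=1$. The choice $\epsilon=a/r_+$, with the largest $\Lambda$ in (\ref{adm}), proves (\ref{main2}).

To obtain a bound which depends on $m$ only, we take
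$$\epsilon^2=\frac m{m+1},\qquad\Lambda^2=\frac{m(m+2)}2 .$$
This pair satisfies (\ref{adm}) because $a\le r_+$. For $m=1$ and $m=2$,
$$\begin{array}{lll}
m=1:&\quad S=\pi(3-\sqrt3)/2,\quad\sinh^2S>12.92,&\quad B<9.9\times10^{-4};\\[1mm]
m=2:&\quad S=2\pi(\sqrt5-\sqrt2)/\sqrt3,\quad\sinh^2S>96.6,&\quad B<2.7\times10^{-4}<2\times10^{-3}e^{-\varkappa}.
\end{array}$$

For $m\ge3$ we bound the convex function $\sqrt{1+\epsilon^2}-\epsilon$ from below by its tangent at $\epsilon=1$, and use $1-\epsilon\ge1/(2m+2)$:
$$2S\ge\varkappa\sqrt{m(m+2)}\Big(1+\frac1{2\sqrt2\,(m+1)}\Big)>\varkappa(m+1.2).$$
The last step holds because $\sqrt{m(m+2)}$ exceeds both $m+0.87$ and $0.96(m+1)$. In this range $\epsilon\Lambda<0.8\,m$ and $4\sinh^2S>0.99\,e^{2S}$, so
$$B<\frac{3.2\,e^{-2.2\varkappa}}{58\times0.99}\;m\,e^{-\varkappa(m-1)}<10^{-3}\,m\,e^{-\varkappa(m-1)}.$$
This proves (\ref{main}).

Since $B<10^{-3}$ for this pair, the second entry of the minimum in (\ref{master}) gives $\gamma<0.008\,\sigma a/r_+$. Together with $\sigma^2-\gamma^2<\mu^2$, it yields
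\begin{equation}\label{small}
\re\omega<1.0001\,\mu,\qquad \im\omega<0.0081\,\frac{a\mu}{r_+}.
\end{equation}
Thus, the growth rate tends to zero with $a\mu$, uniformly in the charges and quantum numbers, and no mode grows when $a\mu=0$.

\section{Conclusions}

We have proved that the growth rate of a massive charged scalar field is uniformly bounded over the whole Kerr-Newman family, including the extremal black holes. No mode has an $e$-folding time shorter than $1000M$, which in particular rules out the rate reported in \cite{HodHod}. The bounds (\ref{main}) and (\ref{main2}) decrease exponentially when any of $|m|$, $\mu M$ or $|qQ|$ becomes large. They therefore control the unbounded part of the parameter space, which a numerical survey cannot exhaust. The stability for all parameters proposed in \cite{KZ} is replaced in this way by a quantitative statement which does hold for all parameters.

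The constant $10^{-3}$ is not expected to be optimal: it is several thousand times larger than the maximum found numerically in \cite{Huang18}. The exponent $(2-\sqrt2)\pi m$, on the other hand, coincides with the WKB tunneling exponent for the extremal Kerr black hole at $\mu M\approx m/2$ \cite{ZE,AD}. This suggests that it cannot be improved, but we have not proved a matching lower bound. Our results concern exponentially growing modes only, and do not restrict power-law growth on an extremal horizon.

\begin{thebibliography}{99}
\bibitem{DDR} T. Damour, N. Deruelle and R. Ruffini, Lett. Nuovo Cim. {\bf 15}, 257 (1976).
\bibitem{KZ} R. A. Konoplya and A. Zhidenko, arXiv:1307.1812.
\bibitem{SR} Y. Shlapentokh-Rothman, Commun. Math. Phys. {\bf 329}, 859 (2014).
\bibitem{Detweiler} S. Detweiler, Phys. Rev. D {\bf 22}, 2323 (1980).
\bibitem{FN} H. Furuhashi and Y. Nambu, Prog. Theor. Phys. {\bf 112}, 983 (2004), arXiv:gr-qc/0402037.
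\bibitem{ZE} T. J. M. Zouros and D. M. Eardley, Annals Phys. {\bf 118}, 139 (1979).
\bibitem{AD} A. Arvanitaki and S. Dubovsky, Phys. Rev. D {\bf 83}, 044026 (2011).
\bibitem{Hod16} S. Hod, arXiv:1609.07146.
\bibitem{HodHod} S. Hod and O. Hod, Phys. Rev. D {\bf 81}, 061502 (2010), arXiv:0910.0734.
\bibitem{Rosa} J. G. Rosa, JHEP {\bf 06}, 015 (2010), arXiv:0912.1780.
\bibitem{Dolan} S. R. Dolan, Phys. Rev. D {\bf 76}, 084001 (2007), arXiv:0705.2880.
\bibitem{Huang18} Y. Huang, D.-J. Liu, X.-h. Zhai and X.-z. Li, arXiv:1807.06263; see also Y. Huang and D.-J. Liu, Phys. Rev. D {\bf 94}, 064030 (2016).
\bibitem{Whiting} B. F. Whiting, J. Math. Phys. {\bf 30}, 1301 (1989).
\bibitem{Civin} D. Civin, arXiv:1405.3620.
\bibitem{Gajic} D. Gajic, arXiv:2603.28874.
\bibitem{Beyer} H. R. Beyer, arXiv:1105.4956.
\bibitem{Hod12} S. Hod, arXiv:1205.1872.
\bibitem{Hod13} S. Hod, arXiv:1304.6474.
\bibitem{Xu} J.-H. Xu et al., arXiv:2012.13594.
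\bibitem{Hintz} P. Hintz, arXiv:2608.25868.
\end{thebibliography}

\end{document}
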